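\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\bw}{\bar w}
\newcommand{\bp}{\bar p}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{Tight Bounds for Non-Preemptive Flow-Time Minimization\\ via Rejections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online non-preemptive scheduling on unrelated machines, where the objective is total weighted flow-time and the algorithm may reject an $\e$-fraction of the weight. The best competitive ratio known for this problem was $O(1/\e^3)$. We show that the optimal ratio is $\Theta(1/\e^2)$ for deterministic algorithms and $\Theta(1/\e^{3/2})$ for randomized algorithms. For unit weights it is $\Theta(1/\e)$ in both cases, which improves the previous $O(1/\e^2)$. Our method also gives a constant-competitive algorithm for every finite weighted $\ell_k$-norm of flow-time, answering a question of Gupta, Kumar and Li.
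\end{abstract}

\section{Introduction}

Jobs arrive over time and must be run on $m$ unrelated machines. At its release time $r_j$, job $j$ reveals a weight $w_j$ and a size $p_{ij}$ for each machine $i$. If it completes at time $C_j$, its \emph{flow-time} is $C_j-r_j$, and we want to minimize $\sum_j w_j(C_j-r_j)$. Schedules are \emph{non-preemptive}: an interrupted job cannot be resumed.

No online algorithm is competitive for this problem, even with a much faster machine~\cite{LTST16}, since urgent jobs may arrive just after a long job has started. The \emph{rejection model} of Choudhury et al.~\cite{CDGK18} offers a way out. The algorithm may discard jobs, including running ones, that carry an $\e$-fraction of the total weight, while the optimum must complete everything. In this model Gupta, Kumar and Li~\cite{GKL18}, and independently Lucarelli et al.~\cite{LMTST18b}, gave deterministic $O(1/\e^3)$-competitive algorithms. To our knowledge this has remained the best bound; it is the one quoted in~\cite{GSYZ25,Lin26}. We determine the correct dependence on $\e$.

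\subsection{Our Results}

Call an algorithm \emph{$\e$-rejecting} if, at all times and for all outcomes of its random choices, the weight it has rejected is at most $\e$ times the weight released. As in~\cite{GKL18}, let $D_j$ be the time at which $j$ is completed or rejected, and let
\[ \ALG:=\sum_j w_j(D_j-r_j), \]
so that rejected jobs also pay for their wait. Let $\OPT$ be the least weighted flow-time of an offline schedule that completes all jobs, with preemption and migration allowed. Randomized algorithms face an oblivious adversary.

\begin{theorem}[Main Theorem]\label{thm:main}
For every $\e\in(0,1)$, non-preemptive weighted flow-time on unrelated machines admits
\begin{enumerate}
\item[(a)] a deterministic $\e$-rejecting algorithm with $\ALG\le O(1/\e^2)\cdot\OPT$, and
\item[(b)] a randomized $\e$-rejecting algorithm with $\E[\ALG]\le O(1/\e^{3/2})\cdot\OPT$.
\end{enumerate}
\end{theorem}

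Both bounds are optimal, even under rules more favourable to the algorithm.

\begin{theorem}[Lower Bounds]\label{thm:lower}
Suppose that only completed jobs count towards the algorithm's cost, that the optimum is non-preemptive, and that the rejection budget need only hold in expectation at the end of each input. Then the competitive ratio is
\begin{enumerate}
\item[(a)] $\Omega(1/\e^2)$ for deterministic algorithms, even on one machine;
\item[(b)] $\Omega(1/\e^{3/2})$ for randomized algorithms, even on two machines;
\item[(c)] $\Omega(1/\e)$ for randomized algorithms, even on three machines with unit weights.
\end{enumerate}
\end{theorem}

Part~(a) also shows that the $O(1/\e^2)$ single-machine bound of~\cite{GKL18} is tight. We match part~(c) as well, improving the $O(1/\e^2)$ bound of Lucarelli et al.~\cite{LMTST18a}.

\begin{theorem}[Unit Weights]\label{thm:unit}
For unit weights on unrelated machines, there is a deterministic non-preemptive $\e$-rejecting algorithm with $\ALG\le O(1/\e)\cdot\OPT$.
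\end{theorem}

Finally, \cite{GKL18} asks for an extension to weighted $\ell_k$-norms. We give one for all finite $k$, though we do not claim that this bound is tight.

\begin{theorem}[$\ell_k$-Norms]\label{thm:norm}
For every $k\ge1$ there is a deterministic non-preemptive $\e$-rejecting algorithm on unrelated machines for which $(\sum_j w_j(D_j-r_j)^k)^{1/k}$ is at most $O(k^2/\e^{3+3/k})$ times the optimal weighted $\ell_k$-norm of flow-time of a preemptive, non-migratory schedule.
\end{theorem}

\subsection{Our Techniques}

The bound of~\cite{GKL18} is the product of a $1/\e$ loss for dispatching jobs to machines and a $1/\e^2$ loss on each machine. We avoid the product by tracking two quantities on each machine: the fractional flow-time $\Phi$ at speed $1+\Theta(\e)$, and the weighted processing time $P=\sum_j w_jp_j$. Greedy dispatch makes the sum of the $\Phi$'s $O(\OPT/\e)$, and it can keep the sum of the $P$'s at $O(\OPT)$. Our deterministic single-machine algorithm costs $O(\Phi+P/\e^2)$, so only the smaller quantity is multiplied. To prove this we view the jobs above each density threshold as one queue, and bound the extra backlog in that queue directly.

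The term $P/\e^2$ has a concrete cause. While a job of unit size and weight runs, jobs of weight nearly $1/\e$ can pile up before we can afford to reject it. If arrivals then continue at full load, the pile takes time $1/\e$ to drain. Randomization helps by hiding when jobs start. We replace a job by up to $q$ copies and run it in the place of a random one. This wastes capacity, so we do it only for jobs that are heavy compared with the earlier jobs of similar size. It also fails against an adversary who builds a pile behind every copy. Such an adversary, however, releases enough weight to pay for rejecting a whole group of jobs. The resulting cost is $O(\Phi+(q/\e+1/(q\e^2))P)$, and we take $q\approx\e^{-1/2}$.

Several ingredients come from earlier work. The rule that interrupts a job once $1/\e$ times its weight has arrived is due to Lucarelli et al.~\cite{LTST16}. From~\cite{GKL18} we take the use of an auxiliary schedule in which interrupted jobs become preemptible, and the rejection of every $(1/\e)^{th}$ job in a bucket, although our buckets are simpler. Our dispatch rule and its analysis are those of Anand, Garg and Kumar~\cite{AGK12}, with an added term that controls $P$.

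\subsection{Related Work}

Even with preemption, weighted flow-time on one machine has no constant-competitive algorithm, whether deterministic~\cite{BC09} or randomized~\cite{Lin26}. With restricted assignment the ratio is unbounded already for unit weights~\cite{GK07}. Speed augmentation~\cite{KP00} removes these barriers for preemptive scheduling on unrelated machines~\cite{CGKM09,AGK12}.

Choudhury et al.~\cite{CDGK18} introduced rejections for load balancing and maximum flow-time. They also remarked that speed-augmentation results for norms of flow-time carry over to the preemptive rejection model at the cost of a factor $1/\e$. Choudhury, Das and Kumar~\cite{CDK15} studied weighted $\ell_k$-norms in that model. Lucarelli et al.~\cite{LTST16} handled non-preemptive scheduling using both rejection and extra speed. With neither, randomization is known to help: for $n$ unweighted jobs on identical machines, with $n$ known, the optimal randomized ratio is $\Theta(\sqrt{n/m})$~\cite{ES03,GSYZ25}.

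\section{Definitions and Preliminaries}

Inputs are finite, $w_j>0$, and $p_{ij}\in(0,\infty]$ is finite for some $i$. Jobs released together are considered in a fixed order. Throughout, $N$ is the least power of $4$ with $N\ge16/\e$, and
\[ \gamma:=\frac1{8N}. \]
On a single machine we write $J$ for the set of jobs, $p_j$ for the size of $j$, and $\rho_j:=w_j/p_j$ for its \emph{density}. We put $W:=\sum_j w_j$ and $P:=\sum_j w_jp_j$.

\medskip\noindent\textbf{Backlogs.}
For a set $S$ of jobs, $p(S)$ is its total size, and $S(I)$ is the total size of its jobs released in the interval $I$. We abbreviate this to $S[s,t]$, $S(s,t)$, and so on. A machine of speed $c$ that works on $S$ whenever it can has, at time $t$, the backlog
\[ Q^c_S(t):=\sup_{s\le t}\big(S[s,t]-c(t-s)\big). \]

\begin{claim}\label{cl:queue}
If $j$ is released no earlier than every job of $S$, then adding $j$ to $S$ increases $\int Q^c_S(t)\,dt$ by $(p_jQ^c_S(r_j)+p_j^2/2)/c$. Consequently $\int Q_S^c(t)\,dt\le p(S)^2/(2c)$.
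\end{claim}
\begin{proof}
A backlog $z$ after the last arrival contributes $z^2/(2c)$ to the integral, which gives the first statement. For the second, add the jobs in order, and bound each backlog by the total size of the earlier jobs.
\end{proof}

\noindent\textbf{Fractional weighted flow-time.}
For $x>0$ let $S_x$ consist of the jobs of $S$ with density greater than $x$, and define
\[ \Phi^c(S):=\int_0^\infty\!\!\int_0^\infty Q^c_{S_x}(t)\,dt\,dx . \]
This is the fractional weighted flow-time of the highest-density-first rule at speed $c$. We only use the formula.

\section{Algorithm for a Single Machine}\label{sec:alg}

The algorithm has a parameter $q$, a power of two with $1\le q\le\sqrt N$. We first build an auxiliary preemptive schedule $\A$, and then read off the actual schedule $\B$.

Let $\bw_j$ be $w_j$ rounded down to a power of two, and let $\bp_j$ be $p_j$ rounded up to a power of two. The \emph{type} of $j$ is $(\bw_j,\bp_j)$. The \emph{level} of a type $(\omega,\pi)$ is $\omega/\pi$. So the level $\sigma_j$ of job $j$ is a power of two and is at most $\rho_j$. Each arriving job goes through two steps.

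\begin{enumerate}
\item \textbf{Thinning.} The $N^{th}$, $2N^{th}$, $3N^{th},\ldots$ job of each type is rejected on arrival. The others \emph{survive}.
\item \textbf{Splitting.} For a surviving job $j$, let $\Omega_j$ be the total rounded weight of the surviving jobs so far, including $j$, whose rounded size is $\bp_j$. Let $n_j$ be the least number in $\{1,2,4,\ldots\}$ with $\bw_j/n_j\le\Omega_j/q$. Note that $n_j\le q$. Create $n_j$ \emph{copies} of $j$, each with release time $r_j$, size $p_j$, and type $(\bw_j/n_j,\bp_j)$. Choose one of them, uniformly and independently, to be the \emph{real} copy. The copies are called \emph{split} if $n_j>1$.
\end{enumerate}

We write $p_a$, $r_a$, $(\omega_a,\pi_a)$ and $\sigma_a$ for the size, release time, type and level of a copy $a$. When a copy $a$ is under discussion, $j$ denotes its job. The rounding gives
\begin{equation}\label{eq:round}
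\frac{w_j}{4n_j}\le\sigma_ap_a\le\frac{w_j}{n_j}.
\end{equation}
Let $K$ be the set of all copies. For copies we use levels in place of densities, so $K_x:=\{a\in K:\sigma_a>x\}$, and $\Phi^c(K)$ is defined accordingly.

\medskip\noindent\textbf{The schedule $\A$.}
Copies of higher level have higher priority, and within a level earlier-created copies have higher priority. At any time at most one copy is \emph{locked}. If there is one, $\A$ runs it. Otherwise $\A$ runs the released unfinished copy of highest priority. At each instant we handle completions first, then arrivals, and then choose what to run. Every copy is eventually finished in $\A$.

It remains to say which copies are locked. Let $s_a$ be the time at which $a$ first runs. Copies of one level start in order of creation. Let $a^+$ be the next copy of the same level as $a$, with $s_{a^+}=\infty$ if there is none. The \emph{score} of $a$ measures the denser work that arrives between these two starts:
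\[ X_a:=\int_{\sigma_a}^{N^2\sigma_a}K_x(s_a,s_{a^+})\,dx . \]
Divide the copies of each type, in order of creation, into \emph{groups} of $q$; the last group may be smaller. A copy $a$ is \emph{eligible} if the earlier copies in its group have total score at most $N^2\omega_a$. These scores are all known at time $s_a$.

A copy $a$ becomes locked at time $s_a$ if it is real and eligible, and otherwise it is never locked. The lock ends when $a$ finishes, or at the first time $t$ at which the jobs released in $(s_a,t]$ have total weight more than $Nw_j$, whichever is earlier. Call this time $e_a$.

\subsection{The Final Algorithm $\B$}

Let $a$ be the real copy of $j$. If $a$ is not eligible, $\B$ rejects $j$ at time $s_a$. Otherwise $\B$ runs $j$ during $[s_a,e_a)$, and rejects it at time $e_a$ if it is still unfinished. At all other times $\B$ idles. Thus $\B$ is online and non-preemptive, and
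\begin{equation}\label{eq:depart}
D_j\le s_a+p_j .
\end{equation}
When $q=1$, each surviving job has one copy and every copy is eligible, so $\B$ is deterministic.

\section{Analyzing the Single-Machine Algorithm}

Our goal in this section is the following theorem.

\begin{theorem}[Single Machine]\label{thm:single}
Algorithm $\B$ is $\e$-rejecting, and
\[ \E[\ALG]\le4\,\Phi^{1+\gamma}(J)+O\big(Nq+N^2/q\big)\cdot P . \]
\end{theorem}

We bound the rejected weight in \S\ref{sec:rej}. In \S\ref{sec:flow} we bound the cost by $\Phi^{1-\gamma}(K)$ plus a delay term for each lock. We control the delay terms in \S\ref{sec:delay}, and compare $\Phi^{1-\gamma}(K)$ with $\Phi^{1+\gamma}(J)$ in \S\ref{sec:speed}. We begin with the properties of splitting that we need.

\begin{lemma}\label{lem:types}
\begin{enumerate}
\item[(a)] The sum of $\omega\pi$ over the distinct types $(\omega,\pi)$ of copies is at most $4P/q$.
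\item[(b)] The sum of $\omega\pi$ over all groups, where $(\omega,\pi)$ is the type of the group, is at most $6P/q$.
\item[(c)] Each type has fewer than $2q$ split copies.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\pi$, and let $\Omega$ be the total rounded weight of the surviving jobs of rounded size $\pi$. The values $\omega$ that occur with $\pi$ are distinct powers of two, each at most $\Omega/q$, so they sum to at most $2\Omega/q$. Since $\sum_j\bw_j\bp_j\le2P$, part~(a) follows. A type with $\nu$ copies has at most $1+\nu/q$ groups, and $\sum_a\omega_a\pi_a\le2P$. This gives~(b).

For~(c), let $j$ be the last job with split copies of type $(\omega,\pi)$. Minimality of $n_j$ gives $\Omega_j<2q\omega$. Each split copy of this type contributes $\omega$ to $\Omega_j$.
\end{proof}

\subsection{Bounding the Weight of Rejected Jobs}\label{sec:rej}

\begin{lemma}[Few Rejections]\label{lem:rej}
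Algorithm $\B$ always rejects weight at most $15W/N\le\e W$.
\end{lemma}
\begin{proof}
Weights within a type differ by a factor less than $2$, so thinning rejects weight at most $2W/N$. If $j$ is rejected at the end of its lock, then weight more than $Nw_j$ was released in $(s_a,e_a]$. These intervals are disjoint, so such jobs weigh at most $W/N$ in total.

Now consider a group of type $(\omega,\pi)$ that contains an ineligible copy. Its total score exceeds $N^2\omega$. The copies of a job are consecutive and number at most $q$. Hence the jobs with a copy in this group have fewer than $3q$ copies altogether, and weigh less than $6q\omega$. So the weight rejected for ineligibility is at most $(6q/N^2)\sum_aX_a$.

Within one level the intervals $(s_a,s_{a^+})$ are disjoint. Moreover, each $x$ lies in $[\sigma,N^2\sigma)$ for exactly $2\log_2N$ powers of two $\sigma$. By~\eqref{eq:round},
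\[ \sum_aX_a\le2\log_2N\int_0^\infty p(K_x)\,dx=2\log_2N\sum_a\sigma_ap_a\le2W\log_2N . \]
Since $q\le\sqrt N$ and $\log_2N\le\sqrt N$, this last kind of rejection removes weight at most $12W/N$.
\end{proof}

Applying the lemma to the input truncated at any given time shows that $\B$ is $\e$-rejecting.

\subsection{Bounding the Flow-time}\label{sec:flow}

Thinning, types and groups depend only on the input. Start times are random, but they do not depend on the random choices at their own level.

\begin{lemma}\label{lem:indep}
Fix the input and a level $\sigma$. The start times, scores and eligibility of the copies of level $\sigma$ are determined by which copies of level less than $\sigma$ are real.
\end{lemma}
\begin{proof}
Regard the copies of level at least $\sigma$ as one pool of work. The pool is served exactly when it is nonempty and no copy of lower level is locked. Locks inside the pool affect only the order in which it is served. The rules for the lower copies refer to the pool only through whether it is empty, and through the release times, sizes, types and weights given by the input. Hence the set $Z$ of times at which $\A$ runs a copy of level less than $\sigma$ is determined by the choices below $\sigma$.

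Let $a$ have level $\sigma$, and let $H$ be the set of copies of higher priority than $a$. No later copy of level $\sigma$ runs before $s_a$. So before $s_a$, the machine works on $H$ exactly at the times outside $Z$ at which $H$ has released unfinished work. Furthermore, $s_a$ is the first time $t\ge r_a$ outside $Z$ at which $H$ has none. Thus $Z$ determines $s_a$. The start times at level $\sigma$ in turn determine the scores and eligibility at that level.
\end{proof}

Let $U_x(t)$ be the remaining size, in $\A$ at time $t$, of the copies of $K_x$ released by time $t$.

\begin{lemma}\label{lem:frac}
$\E[\ALG]\le P+4\,\E\int\!\!\int U_x(t)\,dt\,dx$.
\end{lemma}
\begin{proof}
Thinned jobs cost nothing. For a surviving job $j$, Lemma~\ref{lem:indep} shows that the start times of its copies are independent of which of them is real. Using~\eqref{eq:depart} and then~\eqref{eq:round}, with sums over the copies of $j$,
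\[ \E[w_j(D_j-r_j)]\le w_jp_j+\frac{w_j}{n_j}\sum_a\E[s_a-r_a]\le w_jp_j+4\sum_a\E[\sigma_ap_a(s_a-r_a)]. \]
Finally, copy $a$ contributes $p_a$ to $U_x(t)$ whenever $x<\sigma_a$ and $r_a\le t<s_a$.
\end{proof}

An \emph{$x$-busy period} is a maximal interval $[s,f)$ on which $U_x>0$. No copy of level at most $x$ starts during such a period. The machine therefore works only on $K_x$ throughout the period, with one exception: a copy $a$ with $\sigma_a\le x$ may hold a lock with $s_a<s<e_a$. We then say that $a$ \emph{blocks} the period, and put $u:=e_a$. If there is no such copy we put $u:=s$. In both cases the machine works on $K_x$ exactly during $[u,f)$, so the \emph{volume} $K_x[s,f)$ of the period equals $f-u$. For each $x$, a copy blocks at most one period.

For a locked copy $a$, define
\[ B_{a,x}:=K_x(s_a,e_a),\qquad y_{a,x}:=\min(p_a,B_{a,x}). \]
The jobs released in $(s_a,e_a)$ weigh at most $Nw_j$. By~\eqref{eq:round}, and since $B_{a,x}$ is non-increasing in $x$,
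\begin{equation}\label{eq:B}
\int_0^\infty B_{a,x}\,dx\le Nw_j\qquad\text{and}\qquad B_{a,x}\le\frac{Nw_j}{x}.
\end{equation}
If $a$ blocks the $x$-busy period $[s,f)$, let
\[ d_{a,x}:=\int_u^f\big(y_{a,x}-\gamma(t-u)\big)^+dt, \]
and otherwise let $d_{a,x}:=0$. The \emph{delay term} of $a$ is $d_a:=\int_{\sigma_a}^\infty d_{a,x}\,dx$.

\begin{lemma}\label{lem:busy}
$\int\!\!\int U_x(t)\,dt\,dx\le\Phi^{1-\gamma}(K)+NP+\sum_{a\text{ locked}}d_a$.
\end{lemma}
\begin{proof}
Fix an $x$-busy period $[s,f)$, and write $Q:=Q^{1-\gamma}_{K_x}$. If the period is not blocked, then $U_x(t)=K_x[s,t]-(t-s)\le Q(t)$ throughout. Suppose that $a$ blocks it.

On $[s,u)$ we have $U_x\le B_{a,x}$, and this interval has length at most $p_a$. By~\eqref{eq:B}, these intervals contribute at most $Nw_jp_j$ over all $x$. Each job has at most one locked copy, so the total is at most $NP$.

For $t\in[u,f)$ we have $U_x(t)=K_x[s,t]-(t-u)$. Using the intervals $[s,t]$ and $[u,t]$ in the definition of $Q(t)$ gives, respectively,
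\[ U_x(t)-Q(t)\le(u-s)-\gamma(t-u)\qquad\text{and}\qquad U_x(t)-Q(t)\le K_x[s,u)-\gamma(t-u). \]
Since $u-s\le p_a$ and $K_x[s,u)\le B_{a,x}$, we get $U_x(t)\le Q(t)+y_{a,x}-\gamma(t-u)$. Integrating proves the lemma.
\end{proof}

\subsection{Controlling the Delay Terms}\label{sec:delay}

We give one bound on $d_a$ for the worst case, and one in terms of the score.

\begin{claim}\label{cl:delay}
Every locked copy $a$ satisfies $d_a\le4N^2w_jp_j$ and $d_a\le p_aX_a+16Nq\,w_jp_j$.
\end{claim}
\begin{proof}
We have $d_{a,x}\le y_{a,x}^2/(2\gamma)=4Ny_{a,x}^2\le4Np_aB_{a,x}$, so the first bound follows from~\eqref{eq:B}.

For the second, suppose that $a$ blocks the $x$-busy period $[s,f)$. The copy $a^+$ can start neither while $a$ is locked nor during this period. So $[s,f)\subseteq(s_a,s_{a^+})$, and
\[ d_{a,x}\le p_a(f-u)\le p_aK_x(s_a,s_{a^+}). \]
Hence the range $x\le N^2\sigma_a$ contributes at most $p_aX_a$ to $d_a$. By~\eqref{eq:B} and~\eqref{eq:round}, the remaining range contributes at most
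\[ \int_{N^2\sigma_a}^\infty4N\Big(\frac{Nw_j}x\Big)^2dx=\frac{4Nw_j^2}{\sigma_a}\le16Nn_jw_jp_j\le16Nq\,w_jp_j. \qedhere \]
\end{proof}

\begin{lemma}\label{lem:delay}
$\E\sum_{a\text{ locked}}d_a\le16NqP+54N^2P/q$.
\end{lemma}
\begin{proof}
Fix a group of type $(\omega,\pi)$, and condition on the random choices below its level. By Lemma~\ref{lem:indep}, this fixes the scores in the group and its eligible copies. The latter form a nonempty prefix of the group. Let $a^*$ be the last of them.

The copies before $a^*$ have total score at most $N^2\omega$. By the second bound of Claim~\ref{cl:delay}, the locked ones among them contribute at most $N^2\omega\pi$, plus $16Nq\,w_jp_j$ each. The copy $a^*$, of job $j$ say, is locked with conditional probability $1/n_j$. In that case the first bound of the claim gives $d_{a^*}\le4N^2w_jp_j\le8N^2n_j\omega\pi$. The copies after $a^*$ are not locked.

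So the group contributes at most $9N^2\omega\pi$ in expectation, apart from the terms $16Nq\,w_jp_j$. Each job gives rise to at most one such term. Summing over the groups with Lemma~\ref{lem:types}(b) completes the proof.
\end{proof}

\subsection{Comparing with a Faster Machine}\label{sec:speed}

We now show that thinning is worth as much as extra speed, and that the split copies add little. Let $K'$ be the set of copies that are not split; each has the type of its job. For an interval $I$ and a level $\sigma$, let $\pi_\sigma(I)$ be the largest rounded size of a job of level $\sigma$ released in $I$, or $0$ if there is none.

\begin{claim}\label{cl:thin}
For all $x>0$ and all intervals $I$, we have $K'_x(I)\le(1-4\gamma)J_x(I)+\sum_{\sigma>x}\pi_\sigma(I)$.
\end{claim}
\begin{proof}
Suppose that $\nu\ge1$ jobs of type $(\omega,\pi)$ arrive in $I$, with total size $z\le\nu\pi$. Thinning removes at least $\nu/N-1$ of them, each of size more than $\pi/2$. So the survivors have size at most $z-z/(2N)+\pi/2=(1-4\gamma)z+\pi/2$. Sum this over the types of level greater than $x$, all of whose jobs lie in $J_x$. The types of one level $\sigma$ have distinct values of $\pi$, so their terms $\pi/2$ add up to at most $\pi_\sigma(I)$.
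\end{proof}

\begin{lemma}\label{lem:speed}
$\Phi^{1-\gamma}(K)\le\Phi^{1+\gamma}(J)+O(NqP)$.
\end{lemma}
\begin{proof}
Let $E_\sigma$ be the set of split copies of level $\sigma$. By Claim~\ref{cl:thin},
\[ K_x[s,t]\le(1-4\gamma)J_x[s,t]+\sum_{\sigma>x}\big(E_\sigma[s,t]+\pi_\sigma([s,t])\big). \]
We divide the speed $1-\gamma$ among these terms. For $\sigma>x$ let $c_{\sigma,x}:=(\gamma/4)\sqrt{x/\sigma}$. Levels are powers of two, so $\sum_{\sigma>x}c_{\sigma,x}\le\gamma$, and therefore
\[ (1-4\gamma)(1+\gamma)+2\sum_{\sigma>x}c_{\sigma,x}\le1-\gamma . \]
Multiply this by $t-s$, subtract it from the previous inequality, and take the supremum over $s$ term by term. This gives
\[ Q^{1-\gamma}_{K_x}(t)\le Q^{1+\gamma}_{J_x}(t)+\sum_{\sigma>x}\Big(Q^{c_{\sigma,x}}_{E_\sigma}(t)+\sum_{j:\,\sigma_j=\sigma,\ r_j\le t}\big(\bp_j-c_{\sigma,x}(t-r_j)\big)^+\Big). \]
By Claim~\ref{cl:queue}, the term for $\sigma$ has time integral at most $\big(p(E_\sigma)^2+\sum_{j:\sigma_j=\sigma}\bp_j^2\big)/(2c_{\sigma,x})$. Since $\int_0^\sigma dx/(2c_{\sigma,x})=32N\sigma$, we obtain
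\[ \Phi^{1-\gamma}(K)\le\Phi^{1+\gamma}(J)+32N\Big(\sum_\sigma\sigma\,p(E_\sigma)^2+\sum_j\bw_j\bp_j\Big). \]
The last sum is at most $2P$. If $(\omega,\pi)$ is the type of largest size in $E_\sigma$, then $p(E_\sigma)\le4q\pi$ by Lemma~\ref{lem:types}(c). Hence $\sigma\,p(E_\sigma)^2\le16q^2\omega\pi$. By Lemma~\ref{lem:types}(a), these terms sum to at most $64qP$.
\end{proof}

Lemmas~\ref{lem:rej}, \ref{lem:frac}, \ref{lem:busy}, \ref{lem:delay} and~\ref{lem:speed} together prove Theorem~\ref{thm:single}.

\section{Extension to Unrelated Machines}

Put $c:=1+\gamma$. When $j$ arrives, let $S^i$ be the set of jobs already sent to machine $i$, with sizes and densities taken on that machine. We send $j$ to a machine $i$ minimizing
\[ \lambda_{ij}:=\Phi^c(S^i\cup\{j\})-\Phi^c(S^i)+w_jp_{ij}. \]
Let $J^i$ be the final set of jobs sent to $i$. Define $\Phi:=\sum_i\Phi^c(J^i)$ and $\Pi:=\sum_i\sum_{j\in J^i}w_jp_{ij}$.

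\begin{lemma}\label{lem:dispatch}
$\Phi\le40N\cdot\OPT$ and $\Pi\le\frac52\OPT$.
\end{lemma}
\begin{proof}
Let $\lambda_j:=\min_i\lambda_{ij}$, so that $\sum_j\lambda_j=\Phi+\Pi$. Let $\beta_i(t):=\int_0^\infty Q^c_{J^i_x}(t)\,dx$. Consider a job $j$, a machine $i$ with $p_{ij}<\infty$, and a time $t\ge r_j$. A backlog falls at rate at most $c$, and $S^i\subseteq J^i$. So $Q^c_{S^i_x}(r_j)\le Q^c_{J^i_x}(t)+c(t-r_j)$. Claim~\ref{cl:queue} now gives
\[ \lambda_j\le\frac{p_{ij}}c\int_0^{w_j/p_{ij}}Q^c_{S^i_x}(r_j)\,dx+\frac32w_jp_{ij}\le\frac{p_{ij}}c\beta_i(t)+w_j(t-r_j)+\frac32w_jp_{ij}. \]
Let $z_{ij}(t)$ indicate that the optimal schedule runs $j$ on $i$ at time $t$. Then $\sum_i\int z_{ij}(t)/p_{ij}\,dt=1$. Average the inequality with respect to these weights and sum over $j$.

Since $\sum_jz_{ij}(t)\le1$, the first term contributes at most $\Phi/c$. Both $t-r_j$ and the total time $\sum_i\int z_{ij}(t)\,dt$ spent on $j$ are at most the flow-time of $j$ in the optimum. So the other two terms contribute at most $\frac52\OPT$. Thus
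\[ (1-1/c)\,\Phi+\Pi\le\tfrac52\OPT, \]
and the lemma follows from $1-1/c\ge1/(16N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run $\B$ on each machine $i$ with input $J^i$. This input does not depend on the random choices. The rejection budget holds on each machine, and hence overall. By Theorem~\ref{thm:single} and Lemma~\ref{lem:dispatch},
\[ \E[\ALG]\le4\Phi+O(Nq+N^2/q)\,\Pi\le O(Nq+N^2/q)\cdot\OPT . \]
Since $N=O(1/\e)$, taking $q=1$ proves~(a), and taking $q=\sqrt N$ proves~(b).
\end{proof}

\section{Lower Bounds}

We now prove Theorem~\ref{thm:lower}. We may assume that $\e$ is sufficiently small. The input may end at any moment, so the rejection budget applies to each of its prefixes.

As is standard (see, e.g.,~\cite{BC09}), we use streams of tiny jobs to preserve a backlog. Let $\rho$ and $T$ be positive integers, and let $\eta:=1/(2\rho T)$. A \emph{stream} of density $\rho$ and length $T$ on machine $i$ from time $\tau$ consists of jobs of size $\eta$ and weight $\rho\eta$. They are released at times $\tau,\tau+\eta,\ldots,\tau+T-\eta$, and can run only on $i$. The stream has total weight $\rho T$, and serving each of its jobs on arrival costs $1/2$ in total.

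\begin{claim}\label{cl:stream}
If machine $i$ is occupied by another job during $[\tau,\tau+\frac12)$, and the rejected stream jobs weigh at most $\rho/4$, then the completed stream jobs cost at least $\rho T/8$.
\end{claim}
\begin{proof}
At any time $t\in[\tau+\frac12,\tau+T)$, the stream jobs that are never rejected have a backlog of at least $(t-\tau)-\frac14-(t-\tau-\frac12)=\frac14$. So they have unfinished weight at least $\rho/4$ for a time $T-\frac12\ge T/2$.
\end{proof}

\subsection{Deterministic Algorithms}

We use a light job to put the algorithm out of step with the optimum. Let $M:=\lfloor1/(8\e)\rfloor\ge2$. At time $0$, release a job $j_0$ of size $1$ and weight $1$. If nothing else arrives, the algorithm cannot reject it, and starts it at some time $t_0$. If $t_0\ge M^2$, we stop, and the ratio is at least $M^2$.

Otherwise release a job $j_1$ of size $1$ and weight $M$ at time $r:=t_0+\frac12$. Since $\e(1+M)<1$, neither job can be rejected unless more jobs arrive. So the algorithm starts $j_1$ at some time $t_1\ge t_0+1$. If $t_1-r\ge M^2$, we stop. The algorithm then pays at least $M^3$, while the optimum pays at most $2M+1$.

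Otherwise release a stream of density $M^2$ and length $M$ from time $\tau:=t_1+\frac12\ge r+1$. The weight released by time $\tau+\frac12$ is at most $1+M+M^2\le2M^2$. As $2\e M^2<M$, job $j_1$ cannot be rejected, and it runs until $\tau+\frac12$. The whole input weighs at most $2M^3$, so the rejected weight is at most $M^2/4$. By Claim~\ref{cl:stream}, the algorithm pays at least $M^3/8$.

Offline, we run $j_1$ and the stream jobs on arrival. If $r\ge1$, we run $j_0$ at time $0$. If $r<1$ and $\tau\ge r+2$, we run it right after $j_1$. In the remaining case $\tau<3$, and we run it after the stream. The total cost is at most $2M+5$. So the ratio is $\Omega(M^2)$, which proves part~(a).

\subsection{Randomized Algorithms}

Let $n:=\lfloor(512\e)^{-1/2}\rfloor\ge1$ and $M:=n^2$, so that $\e M\le1/512$. The base input has $n$ \emph{big} jobs, released at times $0,1,\ldots,n-1$. Each has weight $1$, and size $1$ on either of two machines. Let $S$ be the number of them that the algorithm starts before time $n$.

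\medskip\noindent\textbf{Case 1: $\E[S]\le n/2$.}
Add on each machine a stream of density $1$ and length $nM$ from time $n$. The total weight is at most $3nM$, so the rejected weight $R$ satisfies $\E[R]\le n/4$. All jobs have density $1$, and the streams bring work as fast as the two machines can process it. Hence, throughout the streams, the jobs that are never rejected have unfinished weight at least $n-S-R$. The expected cost is therefore at least $(n/4)\cdot nM=n^4/4$. Serving every job on arrival costs at most $2n$.

\medskip\noindent\textbf{Case 2: $\E[S]>n/2$.}
On the base input, the expected number of rejections is at most $\e n\le n/4$. So in expectation more than $n/4$ big jobs are started before time $n$ and completed. Each machine starts at most one completed job in each of the $2n$ half-unit intervals that make up $[0,n)$. Hence there are a machine $i$ and a time $\tau$ such that, with probability at least $1/16$, machine $i$ is running just before $\tau$ a big job started in $[\tau-\frac12,\tau)$. This event does not depend on jobs released at or after $\tau$.

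Add a stream of density $M$ and length $M$ on machine $i$ from time $\tau$. The weight released by time $\tau+\frac12$ is at most $2M$. By Markov's inequality, the probability that some big job is rejected by then is at most $2\e M\le1/256$. The whole input weighs at most $2M^2$, so the probability that weight more than $M/4$ is rejected is at most $8\e M\le1/64$. Thus Claim~\ref{cl:stream} applies with probability at least $1/32$, and the expected cost is at least $M^2/256=n^4/256$. Offline, we run the big jobs on the other machine, for a total cost of at most $2n$.

\medskip
In both cases the ratio is at least $n^3/512=\Omega(\e^{-3/2})$, which proves part~(b).

\subsection{Unit Weights}

This construction follows the idea of Garg and Kumar~\cite{GK07}. All jobs have unit weight, and unit size on the machines where they can run. Let $n:=\lfloor1/(24\e)\rfloor\ge1$. At time $0$, release a batch of $2n$ jobs that can run on machines $1$ and $2$, and a batch of $2n$ jobs that can run on machines $1$ and $3$. At most $3n$ units of work are done by time $n$. So for one batch, say the first, the work $Y$ not done by time $n$ satisfies $\E[Y]\ge n/2$.

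At each of the times $n,n+1,\ldots,n+n^2-1$, release one job for machine $1$ only and one for machine $2$ only. There are at most $6n^2$ jobs, so the number $R$ of rejections satisfies $\E[R]\le n/4$. Throughout $[n,n+n^2)$, at least $Y-R$ jobs that are never rejected are unfinished. The expected cost is therefore at least $n^3/4$.

Offline, we finish the first batch on machines $1$ and $2$ by time $n$, run the second batch on machine $3$, and serve the later jobs on arrival. This costs at most $8n^2$. The ratio is at least $n/32$, which proves part~(c).

\section{Extensions to Unit Weights and $\ell_k$-Norms}

In this section $q=1$, so we identify each surviving job with its only copy.

\subsection{Unit Weights}

We change two definitions in \S\ref{sec:alg}. Groups now consist of $N$ copies. The score of a copy $a$ is now
\[ X_a:=\int_{\sigma_a}^\infty v_{a,x}\,dx, \]
where $v_{a,x}$ is the volume of the $x$-busy period that $a$ blocks, or $0$ if there is none. These periods end by time $s_{a^+}$, so the scores are again known when they are needed. As before, a copy is eligible if the earlier scores in its group sum to at most $N^2$.

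\begin{proof}[Proof of Theorem~\ref{thm:unit}]
Consider one machine. Each busy period has at most one blocking copy, so $\sum_aX_a\le\int p(K_x)\,dx\le W$. A group with an ineligible copy has score more than $N^2$ and contains at most $N$ jobs. So at most $W/N$ jobs are rejected for ineligibility, and the algorithm is still $\e$-rejecting.

The algorithm is deterministic, and Lemmas~\ref{lem:frac}, \ref{lem:busy} and~\ref{lem:speed} hold with the same proofs. We show that the delay terms now sum to $O(NP)$, where $P=\sum_jp_j$. This gives $\ALG\le4\Phi^{1+\gamma}(J)+O(NP)$, and the theorem then follows from Lemma~\ref{lem:dispatch}.

Call a copy \emph{small} if $\pi_a\le P/N$, and \emph{large} otherwise. As in Claim~\ref{cl:delay}, we have $d_a\le p_aX_a$ and $d_a\le4N^2p_a$. Use the latter for the last eligible copy of each group, and the former for the others. Then a group of rounded size $\pi$ contributes at most $5N^2\pi$. The distinct small values of $\pi$ sum to at most $2P/N$, and $\sum_a\pi_a/N\le2P/N$. So the sum of $\pi$ over all groups of small copies is at most $4P/N$, and these groups contribute at most $20NP$.

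The large copies are those of level less than $x_0:=N/P$. For any $x$, the $x$-busy periods have total volume at most $P$, and $y_{a,x}\le P$. So $\sum_ad_{a,x}\le P^2$, and the range $x\le x_0$ contributes at most $NP$.

For the range $x>x_0$, fix a time $t$. Suppose that a large copy $a$ blocks an $x$-busy period containing $t$. No other large copy starts while $a$ is locked or during that period. So $a$ is the large copy started most recently before $t$, and in particular it does not depend on $x$. The integrand of $d_{a,x}$ at time $t$ is at most $B_{a,x}$, whose integral over $x$ is at most $N$ by~\eqref{eq:B}. Since $\A$ is busy for a total time of at most $P$, this range also contributes at most $NP$.
\end{proof}

\subsection{Weighted $\ell_k$-Norms}

Here we use $\B$ exactly as defined in \S\ref{sec:alg}, with $q=1$.

\begin{lemma}\label{lem:norm}
Let $k\ge1$. Let $F_j$ be the flow-times in any preemptive schedule of $J$ on one machine of speed $1+\gamma$, and let $\Psi:=\sum_jw_jF_j^k$. Then, for an absolute constant $C$,
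\[ \sum_jw_j(D_j-r_j)^k\le(Ck)^{k+1}N^{k+2}\,\Psi . \]
\end{lemma}
\begin{proof}
Since $F_j\ge p_j/2$, we have $\sum_jw_j\bp_j^k\le4^k\Psi$. By~\eqref{eq:round}, the sum to be bounded is at most
\[ 4\int_0^\infty\sum_{j\in K_x}p_j(D_j-r_j)^k\,dx . \]
Consider an $x$-busy period $[s,f)$ of volume $v$, blocked by $a$. If it is not blocked, read $p_a$, $B_{a,x}$ and $y_{a,x}$ as $0$. All jobs of $K_x$ released in the period depart by time $f$. Those released before $u$ have total size at most $B_{a,x}$ and stay for at most $p_a+v$. The others stay for at most $v$. So the period contributes at most $2^k(B_{a,x}p_a^k+v^{k+1})$ to the inner sum. By~\eqref{eq:B}, the terms $B_{a,x}p_a^k$ total at most $4^kN\Psi$ over all periods and all $x$.

It remains to bound the terms $v^{k+1}$. One of the two intervals $I=[s,f)$ and $I=[u,f)$ satisfies $K_x(I)\ge|I|-y_{a,x}$, and both satisfy $|I|\ge v$. For this $I$, Claim~\ref{cl:thin} gives
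\[ |I|\le y_{a,x}+\sum_{\sigma>x}\pi_\sigma(I)+(1-4\gamma)J_x(I). \]
So one of the following three cases holds. Note that for fixed $x$ the intervals $I$ are disjoint.
\begin{enumerate}
\item $y_{a,x}\ge\gamma|I|/2$. Then $v^{k+1}\le(16N)^{k+1}B_{a,x}p_a^k$. These terms total at most $(16N)^{k+1}4^kN\Psi$.

\item $\sum_{\sigma>x}\pi_\sigma(I)\ge\gamma|I|/2$. Put $\theta:=1/(2k+2)$. Then $\sum_{\sigma>x}(x/\sigma)^\theta\le2/\theta\le8k$. So some job $j$ released in $I$, with $\sigma_j>x$, satisfies $v\le128kN\bp_j(\sigma_j/x)^\theta$. We charge
\[ v^{k+1}\le(128kN\bp_j)^{k+1}\sqrt{\sigma_j/x} \]
to $j$. Integrating over $x<\sigma_j$, job $j$ is charged at most $2(128kN)^{k+1}\bw_j\bp_j^k$. The total is at most $2(128kN)^{k+1}4^k\Psi$.

\item $(1-4\gamma)J_x(I)\ge(1-\gamma)|I|$, and hence $J_x(I)\ge(1+3\gamma)|I|$. During $I$ and the next $\gamma|I|$ units of time, the faster machine does at most $(1+\gamma)^2|I|\le(1+\frac52\gamma)|I|$ work. So jobs of $J_x$ released in $I$, of total size at least $\gamma|I|/2$, have $F_j\ge\gamma|I|$. Therefore
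\[ v^{k+1}\le2(8N)^{k+1}\sum_{j\in J_x:\,r_j\in I}p_jF_j^k . \]
These terms total at most $2(8N)^{k+1}\Psi$.
\end{enumerate}
Adding up the bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Anand, Garg and Kumar~\cite{AGK12} give a deterministic online algorithm for the weighted $\ell_k$-norm of flow-time on unrelated machines. It assigns each job permanently to a machine on arrival, schedules preemptively at speed $1+\gamma$, and is $O(k/\gamma^{2+1/k})$-competitive against the unit-speed optimum. We simulate it, copy its assignments, and run $\B$ on each machine. Summing Lemma~\ref{lem:norm} over the machines and taking $k^{th}$ roots, we lose a further factor of $O(kN^{1+2/k})$. The product is $O(k^2/\e^{3+3/k})$.
\end{proof}

\section{Conclusion}

The optimal competitive ratio for non-preemptive flow-time on unrelated machines with rejections is now known up to constant factors, with or without weights and with or without randomization. Our randomized lower bound uses two machines, and we do not know whether a single machine admits a ratio better than $1/\e^{3/2}$. The right dependence on $k$ and $\e$ for $\ell_k$-norms also remains open, and our method does not cover maximum weighted flow-time.

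\end{document}
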